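\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BI}{\mathrm I_0}
\newcommand{\BK}{\mathrm K_0}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Spherical integrals of growing rank on the whole complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the unitary spherical integral of two arbitrary complex $N\times N$ matrices, one of which has rank $k$. The $R$-transform formula of Guionnet and Ma\"{\i}da becomes an optimal assignment between the two spectra, whose weights are heights of mountain passes. This formula is always an upper bound, and it is attained after a small real displacement of the eigenvalues. For bounded spectra the error on the logarithm is $O(k^2\log(2N/k))$, which is optimal and covers all ranks $k=o(N)$. At regular saddle points no displacement is needed and we find the next term. For the orthogonal group, the corresponding statement turns out to be false in rank two.
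\end{abstract}

\section{Introduction}

\subsection{Setting and main results}

Let $m_N^{(\beta)}$ be the Haar probability on the orthogonal ($\beta=1$) or unitary ($\beta=2$) group, and put
$$I_N^{(\beta)}(D,E)=\int\exp\{N\tr(UDU^*E)\}\,dm_N^{(\beta)}(U).$$
Throughout, $D$ has eigenvalues $\theta_1,\dots,\theta_k,0,\dots,0$, while $E$ has eigenvalues $\la_1,\dots,\la_N$ and spectral measure $\hat\mu=\frac1N\sum\delta_{\la_j}$. We also write $I_N^{(\beta)}(\theta,E)$ or $I_N^{(\beta)}(\theta,\la)$, and we drop the superscript when $\beta=2$.

The main theorem of Guionnet and Ma\"{\i}da \cite{GM} concerns $k=1$ and self-adjoint matrices $E_N$ whose spectral measures tend to $\mu$. It states that, for small real $\theta$,
\begin{equation}\label{gm}
\lim_{N\to\infty}\frac1N\log I_N^{(\beta)}(\theta,E_N)=\frac\beta2\int_0^{2\theta/\beta}R_\mu(v)\,dv ,
\end{equation}
where $R_\mu(v)+1/v$ is the inverse function of $H_\mu(z)=\int(z-x)^{-1}d\mu(x)$. The same paper treats all real $\theta$, complex $\theta$ in a small disc, and small real eigenvalues in rank $o(N^{1/2-\eps})$.

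For real eigenvalues the first order is now well understood. Collins and \'Sniady \cite{CS} reached $k=o(N)$ without outliers, Guionnet and Husson \cite{GH} allowed outliers for fixed $k$, and Husson and Ko \cite{HK} did both, for bounded matrices. Less is known for complex eigenvalues, although this is the case in which the integral is a Fourier transform. Gorin and Panova \cite{GP} developed a steepest descent analysis of the closely related Schur functions for fixed $k$, and Novak \cite{No} studied the full rank integral near the origin. On the whole plane, the rank one integral of a Gaussian matrix was studied by Obuchi and Takahashi \cite{OT} with replicas, and rigorously in \cite{SK}.

Our aim is to remove together the restrictions on the rank, on the size and argument of the $\theta_i$, and on $E$. For a compactly supported probability measure $\mu$ on $\CC$ and $\theta\ne0$, set
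\begin{equation}\label{defJ}
h_{\theta,\mu}(z)=\Re(\theta z)-1-\int\log|\theta(z-x)|\,d\mu(x),\qquad
J(\theta,\la,\mu)=\sup_{\Gamma}\,\inf_{z\in\Gamma}h_{\theta,\mu}(z),
\end{equation}
where $\Gamma$ runs over the continuous paths from $\la$ to infinity. We let $J(0,\la,\mu)=0$. Suppose that $\mu$ lives on $\RR$, $\theta>0$ and $\la\ge\max\supp\mu$. Then $h_{\theta,\mu}$ is largest, on each vertical line, at its real point, so $J=\min_{z\ge\la}h_{\theta,\mu}(z)$. For $\theta\le H_\mu(\la)$ this minimum is $\int_0^\theta R_\mu$. Thus $J$ extends the right-hand side of \eqref{gm}. In rank $k$ we define
$$\cJ(\theta,\la)=\max_{\sigma}\sum_{i=1}^kJ(\theta_i,\la_{\sigma(i)},\hat\mu),$$
the maximum being over the injections $\sigma$ of $\{1,\dots,k\}$ into $\{1,\dots,N\}$. Both $I_N$ and $\cJ$ are invariant under $(\theta,\la)\mapsto(\theta/c,c\la)$, so the condition $|\theta_i|\le1$ below is only a normalisation.

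\begin{thm}\label{main}
There is a universal constant $C$ with the following property. Let $1\le k\le N$ and $L\ge1$, and let $\theta\in\CC^k$, $\la\in\CC^N$ satisfy $|\theta_i|\le1$, $|\la_j|\le L$. Put $\eps_0=k/(2NL)$.
\begin{enumerate}
\item We have
$$\log|I_N(\theta,\la)|\le N\cJ(\theta,\la)+Ck^2\log(1/\eps_0).$$
\item For every $\eps\in(0,\eps_0]$ there are $u\in[-\eps,\eps]^k$ and $v\in[-\eps,\eps]^N$ such that
$$\log|I_N(\theta+u,\la+v)|\ge N\cJ(\theta,\la)-Ck^2\log(1/\eps).$$
\item If $\theta$ and $\la$ are real, then $|\log I_N(\theta,\la)-N\cJ(\theta,\la)|\le Ck^2\log(1/\eps_0)$.
\end{enumerate}
\end{thm}

The error is $o(Nk)$ as soon as $k\log(2NL/k)=o(N)$. The third point therefore adds a rate to the unitary case of \cite{HK} and allows unbounded matrices. The order $k^2\log(N/k)$ cannot be improved, as we show in Section \ref{endproof}.

Some displacement is unavoidable in the second point, because $I_N$ has zeros. Moving $\theta$ alone is not enough either. For $k=1$ and $\la_j=j/N$, formula \eqref{hciz} below gives $I_N=e^{\theta}((e^\theta-1)/\theta)^{N-1}$. Its exponential rate is arbitrarily negative on small discs around $2\pi\ii$, whereas $J$ is bounded there.

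To pass to the limit we use the following assumption.

\begin{hyp}\label{H}
The spectral measures of $E_N$ converge weakly to $\mu$, and $\Lambda\subset\CC$ is a compact set every neighbourhood of which contains the spectrum of $E_N$ for large $N$.
\end{hyp}

We write $J_\mu(\theta)=\max_{\la\in\supp\mu}J(\theta,\la,\mu)$.

\begin{cor}\label{limit}
Assume Hypothesis \ref{H}, $k=o(N)$, and that the $\theta_i\in\CC$ are uniformly bounded. Let $I_N^*$ be the maximum of $|I_N(\theta+u,\la+v)|$ over real vectors $u,v$ with entries in $[-k/N,k/N]$. Then
$$\frac1{Nk}\log I_N^*-\frac1k\max_\sigma\sum_{i=1}^kJ(\theta_i,\la_{\sigma(i)},\mu)\longrightarrow0 .$$
If $\Lambda=\supp\mu$ and $\frac1k\sum\delta_{\theta_i}\to\mu_D$, then $\frac1{Nk}\log I_N^*\to\int J_\mu\,d\mu_D$.
\end{cor}

One may next ask when the displacement can be omitted. Under Hypothesis \ref{H}, call $\theta\neq0$ \emph{regular} if there is a piecewise smooth cycle in $\CC\setminus\Lambda$, of index one at each point of $\Lambda$, along which $h_{\theta,\mu}$ has a unique and nondegenerate maximum, reached at a smooth point $z(\theta)$ with $H_\mu(z(\theta))=\theta$. All small $\theta\ne0$ are regular. So are the real $\theta\in H_\mu(\RR\setminus\Lambda)$ when $\Lambda$ is a real interval. The function $z(\theta)-1/\theta$ is a branch of $R_\mu$, not necessarily the one defined at the origin.

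\begin{thm}\label{regular}
Assume Hypothesis \ref{H}. The set of regular points is open. Let $K$ be a compact subset of it, and let $z_N(\theta)$ be the solution of $H_{\hat\mu}(z)=\theta$ close to $z(\theta)$. Then $\frac1N\log|I_N(\theta,E_N)|\to h_{\theta,\mu}(z(\theta))$ uniformly on $K$. Moreover there is $c>0$ such that, for large $N$, uniformly in $k\le cN$ and $\theta_1,\dots,\theta_k\in K$,
$$I_N(D,E_N)=e^{O(k^3/N)}\prod_{i=1}^kI_N(\theta_i,E_N)\prod_{i<j}\frac{z_N(\theta_i)-z_N(\theta_j)}{\theta_i^{-1}-\theta_j^{-1}}\ne0 .$$
\end{thm}

The last question is whether Theorem \ref{main} holds for the orthogonal group. For real eigenvalues, the first order limits quoted above depend on $\beta$ only through the scaling seen in \eqref{gm}. In rank one this remains true for complex $\theta$ (Proposition \ref{rankone}). In rank two it fails, even for the true Fourier transform.

\begin{thm}\label{false}
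There are a probability measure $\mu$ on $\RR$, with a continuous compactly supported density, and purely imaginary numbers $\theta_1,\theta_2$, such that
$$\liminf_{N\to\infty}\frac2N\log\Bigl|I_N^{(1)}\bigl(\tfrac12\diag(\theta_1,\theta_2,0,\dots,0),E_N\bigr)\Bigr|>J_\mu(\theta_1)+J_\mu(\theta_2)$$
for every bounded sequence of real symmetric matrices $E_N$ whose spectral measures tend to $\mu$.
\end{thm}

Without outliers, this integral is thus exponentially larger than the product of the two rank one integrals. The cause is the Stokes phenomenon of the Bessel function which replaces the exponentials of the unitary case. That phenomenon is classical, and its role in the semiclassical expansion of orthogonal integrals is studied in \cite{Res}. We do not determine the exact rate for $\beta=1$ and $k\ge2$.

Theorem \ref{main} is proved in Sections \ref{upper} and \ref{lower}. The lower bound is the harder half, since cancellations must be excluded in an oscillatory integral of growing dimension. We do so without locating any saddle point, by removing the eigenvalues of $D$ one at a time. Section \ref{second} proves Theorem \ref{regular}. Section \ref{orth} and the Appendix deal with $\beta=1$.

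\subsection{Preliminaries and notation}

Unless otherwise stated, $C$ denotes universal constants. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $P(z)=\prod_j(z-\la_j)$. The inequality $N\le(2N/k)^k\le\eps_0^{-k}$ will be used without comment.

\subsubsection{Determinantal formulas}

For $a\in\CC^p$ and $x\in\CC^M$ with $M\ge p$, let $F(a;x)$ be the determinant whose rows are the functions $1,x,\dots,x^{M-p-1},e^{a_1x},\dots,e^{a_px}$ evaluated at $x_1,\dots,x_M$. Let
\begin{equation}\label{defW}
W_k(\theta)=\oint\!\cdots\!\oint\Delta(z)\prod_{i=1}^k\frac{e^{N\theta_iz_i}}{P(z_i)}\frac{dz_i}{2\pi\ii},
\end{equation}
the contours surrounding all the $\la_j$. Sending $N-k$ eigenvalues to zero in the formula of Harish-Chandra, Itzykson and Zuber \cite{HC,IZ} gives
\begin{equation}\label{hciz}
\Delta(\theta)\prod_{i=1}^k\theta_i^{N-k}\;I_N(\theta,\la)=\kappa_k\frac{F(N\theta;\la)}{\Delta(\la)}=(-1)^{\binom k2}\kappa_kW_k(\theta),\qquad\kappa_k=\prod_{m=N-k}^{N-1}\frac{m!}{N^m}.
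\end{equation}
The second equality is the Laplace expansion along the exponential rows; compare \cite[Theorems 1.1 and 1.2]{GP}. Since $I_N$ is holomorphic in the matrix entries, it is invariant under conjugation by $GL_N(\CC)$, and \eqref{hciz} holds for non-normal matrices too. By Stirling's formula, $\log\kappa_k=-Nk+O(k^2+k\log N)$.

\subsubsection{Some properties of the function $J$}

We have $J(\theta,\la,\mu)=J(1,\theta\la,\mu^\theta)$, where $\mu^\theta$ is the image of $\mu$ under multiplication by $\theta$. This includes $\theta=0$: indeed $h_{1,\delta_0}$ is nonpositive on the unit circle and nonnegative on $\RR_+$, so $J(1,0,\delta_0)=0$.

Let then $\theta=1$, and let $\la$ and $\supp\mu$ lie in the disc $|z|\le L$, with $L\ge1$. Write $h=h_{1,\mu}$, $J=J(1,\la,\mu)$ and
$$h^\delta(z)=\Re z-1-\int\log(|z-x|+\delta)\,d\mu(x),\qquad\mathcal R=[-5L,3L]+\ii[-3L,3L].$$
Using the path $\la+\RR_+$ and the circle $|z|=L+1$, we see that $-3L\le J\le L$. On the left side of $\mathcal R$ we have $h<-5L$. If $z$ is on one of the three other sides, then $h$ and $h^\delta$ increase with slope at least $1/2$ along $z+\RR_+$. We call such a half-line an \emph{exit ray}.

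\begin{lem}\label{path}
Let $0<\delta\le1$ and $|t-\la|\le\delta$. There is a path from $t$ to infinity on which $h^\delta\ge J-CL\delta^{1/3}$, and which consists of at most $CL^2/\delta^2$ segments within distance $3\delta$ of $\mathcal R$, followed by an exit ray. Consequently, if $\la'$ and $\supp\mu'$ lie in the same disc and $d_1$ is the Wasserstein distance of order one,
\begin{equation}\label{holder}
|J(1,\la,\mu)-J(1,\la',\mu')|\le CL\bigl(|\la-\la'|+d_1(\mu,\mu')\bigr)^{1/6}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Take a path from $\la$ on which $h\ge J-\delta$, and let $\Gamma_0$ be its part up to the first visit to $\partial\mathcal R$. It has diameter at least $2$ and ends at the origin of an exit ray. Let $y\in\Gamma_0$. By Beurling's projection theorem \cite[Ch.~III]{GaM}, the harmonic measure of the circle in $\{|z-y|<1\}\setminus\Gamma_0$, seen from $z$, is at most $C|z-y|^{1/2}$. The function $h$ is superharmonic, and $h\ge-CL$ within distance $4$ of $\mathcal R$. Hence
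$$h(z)\ge J-\delta-CL|z-y|^{1/2}\qquad(|z-y|\le4).$$
Let $r=\delta^{2/3}$. Averaging $h$ on the circle of radius $r$ around $z$ replaces $\log|z-x|$ by $\log\max(|z-x|,r)$, which is at least $\log(|z-x|+\delta)-\delta/r$. So $h^\delta\ge J-CL\delta^{1/3}$ within distance $3\delta$ of $\Gamma_0$. In this neighbourhood we join $t$ to the end of $\Gamma_0$ by a simple path of the grid of mesh $\delta$ and two short segments.

For \eqref{holder} we may assume that the bracket equals $\delta^2\le1$. Then $h_{1,\mu'}\ge h^\delta-\delta$, and the path from $t=\la'$ gives one inequality. The other follows by symmetry.\fin

In the setting of Theorem \ref{main} it follows that
\begin{equation}\label{stable}
\text{moving the $\theta_i$ and $\la_j$ by $O(\eps_0^{12})$ changes each $J(\theta_i,\la_j,\hat\mu)$ by $O(k/N)$.}
\end{equation}

\section{Proof of the upper bound in Theorem \ref{main}}\label{upper}

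We first show that
\begin{equation}\label{withDelta}
|\Delta(\theta)\,I_N(\theta,\la)|\le\eps_0^{-Ck^2}e^{N\cJ(\theta,\la)}.
\end{equation}
By continuity we may take the $\theta_i$ nonzero and the $\la_j$ distinct. Write $h_i=h_{\theta_i,\hat\mu}$ and $J_{ij}=J(\theta_i,\la_j,\hat\mu)$. Choose $\delta\in(0,1/N)$ such that no $J_{ij}+\delta$ is a critical value of $h_i$. Let $V_{ij}$ be the component of $\{h_i>J_{ij}+\delta\}$ which contains $\la_j$.

The set $\theta_iV_{ij}$ cannot meet $\partial\mathcal R$, since an exit ray would then contradict the definition of $J_{ij}$. For fixed $i$, two of these sets are disjoint or equal. Indeed, if $V_{ij}$ meets $V_{il}$ and $J_{ij}\le J_{il}$, then $V_{il}\subset V_{ij}$. Paths from $\la_j$ through $\la_l$ give $J_{ij}\ge\min(J_{ij}+\delta,J_{il})$, so the two levels coincide.

In the coordinate $\zeta=\theta_iz$, the boundary of $V_{ij}$ lies on a curve $e^{2N\Re\zeta}=c\prod_l|\zeta-\theta_i\la_l|^2$. By Rolle's theorem this curve meets each horizontal or vertical line at most $2N+1$ times. Hence $\partial V_{ij}$ has length at most $CNL/|\theta_i|$. On it,
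$$|z|\le\frac{6L}{|\theta_i|},\qquad\Bigl|\frac{e^{N\theta_iz}}{P(z)}\Bigr|\le(e|\theta_i|)^Ne^{NJ_{ij}+1}.$$

In \eqref{defW}, let $z_i$ run over the boundaries of the distinct sets $V_{ij}$. This splits $W_k$ into at most $N^k$ integrals over products $\prod_i\partial V_{ij_i}$. Each is a sum of residues at points $z_i=\la_{\sigma(i)}\in V_{ij_i}$, and $\Delta(z)$ vanishes there unless $\sigma$ is injective. So for each nonzero integral there is an injection $\sigma$ with $V_{ij_i}=V_{i\sigma(i)}$, and then $\sum_iJ_{ij_i}\le\cJ$. Since $|z_i-z_l|\le12L/|\theta_i\theta_l|$, we get
$$|W_k|\le(CN^2L)^k(12L)^{k^2}e^{Nk}\prod_i|\theta_i|^{N-k}\,e^{N\cJ}.$$
With \eqref{hciz}, this proves \eqref{withDelta}.

To remove $\Delta(\theta)$, let $\omega\in\CC^k$ be the vector of $k$-th roots of unity and $\theta(w)=\theta+\eps_0^{12}w\omega$. The polynomial $w\mapsto\Delta(\theta(w))$ has leading coefficient of modulus at least $\eps_0^{6k^2}$, because $|\Delta(\omega)|=k^{k/2}$. The mean of $\log|\Delta(\theta(w))|$ on $|w|=1$ is therefore at least $6k^2\log\eps_0$. As $\log|I_N(\theta(w),\la)|$ is subharmonic, the first point of Theorem \ref{main} follows by averaging the logarithm of \eqref{withDelta} on this circle and using \eqref{stable}. The enlargement of the range of $\theta$ is absorbed by rescaling.\fin

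\section{Proof of the lower bound and related results}\label{lower}

\subsection{Two differential identities}

We denote by $[s^p]$ the coefficient of $s^p$.

\begin{lem}\label{ident}
Let $n\ge1$, $a\in\CC^p$, $x\in\CC^{n+p-1}$ and $y\in\CC$. Then
\begin{align}
\prod_i(\partial_{a_i}-y)\,F(a;y,x)&=\pm\prod_j(x_j-y)\,F(a;x),\label{id1}\\
\prod_i(\partial_y-a_i)\,F(a;y,x)&=\pm[s^p]\;e^{-s\partial_y^2/2}\prod_j(x_j-y-s\partial_{x_j})\,F(a;x).\label{id2}
\end{align}
\end{lem}

\noindent\textbf{Proof.}
The operator in \eqref{id1} turns the row $e^{a_ix}$ into $(x-y)e^{a_ix}$. Replace the polynomial rows by $1,(x-y),\dots,(x-y)x^{n-2}$ and expand along the column of $y$. This gives \eqref{id1}.

Let $q(y)$ be the polynomial obtained from $F(a;y,x)$ by replacing the entries $e^{a_iy}$ by $0$. The left side of \eqref{id2} is $\prod_i(\partial_y-a_i)q$. Put $A=x-y-s\partial_x$, and $\mathcal E\phi=(e^{s\partial^2/2}\phi)(y)$ for polynomials $\phi$. Then $\mathcal E1=1$, and $\mathcal EA\phi=0$ by Gaussian integration by parts. The quantity
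$$\prod_i(\partial_{a_i}-y-sa_i)\,e^{s\partial_y^2/2}q$$
is the determinant with rows $1,\dots,x^{n-1},Ae^{a_1x},\dots,Ae^{a_px}$ at the points $x_j$, bordered by the column $(\mathcal E1,\dots,\mathcal Ex^{n-1},0,\dots,0)$. Replace the polynomial rows by $1,A1,\dots,Ax^{n-2}$. The border becomes $(1,0,\dots,0)$, so the determinant equals $\pm\prod_j(x_j-y-s\partial_{x_j})F(a;x)$. Now apply $e^{-s\partial_y^2/2}$, and use $e^{-s\partial_y^2/2}\,y\,e^{s\partial_y^2/2}=y-s\partial_y$. We obtain $\prod_i(\partial_{a_i}-y+s(\partial_y-a_i))q$, whose coefficient of $s^p$ is $\prod_i(\partial_y-a_i)q$.\fin

\subsection{Removing the eigenvalues one at a time}

\begin{prop}\label{complexlower}
In the setting of Theorem \ref{main}, let $\eps\le\eps_0^{24}$ and assume $|\theta_i|\ge\sqrt\eps$ for all $i$. There are complex $\theta',\la'$, whose entries are within $2\eps$ of those of $\theta,\la$, such that $|I_N(\theta',\la')|\ge\eps^{Ck^2}e^{N\cJ(\theta,\la)}$.
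\end{prop}

\noindent\textbf{Proof.}
Relabel the $\la_j$ so that $\sigma(i)=i$ is optimal. Let
$$\rho=\frac{\eps k}{2N}\ge\eps^2,\qquad\Delta_\rho(x)=\prod_{j<l}\max(|x_j-x_l|,\rho).$$
In at most $N$ variables, $\log\Delta_\rho$ is $(N/\rho)$-Lipschitz in each of them. For $0\le m\le k$, put $r_m=\eps(2-m/k)$ and
$$S_m=\max\left\{\frac{|F(a_{m+1},\dots,a_k;x_{m+1},\dots,x_N)|}{\Delta_\rho(x_{m+1},\dots,x_N)}\ :\ \Bigl|\frac{a_i}N-\theta_i\Bigr|\le r_m,\ |x_j-\la_j|\le r_m\right\}.$$
We shall prove that, for $1\le m\le k$,
\begin{equation}\label{step}
S_m\le\eps^{-Ck}(e|\theta_m|)^{-N}e^{-NJ(\theta_m,\la_m,\hat\mu)}S_{m-1}.
\end{equation}

Let us first see that this is enough. The mean of $\log^+(\rho/|t-x|)$ over $t$ in a disc of radius $r$ is at most $\rho^2/(2r^2)$. For $m=k$ the determinant $F$ is $\Delta$, so averaging over the polydisc gives $\log S_k\ge-N^2\rho^2/\eps^2\ge-k^2$. Hence $S_0\ge\eps^{Ck^2}e^{Nk}\prod_i|\theta_i|^Ne^{N\cJ}$. At a point $(N\theta',\la')$ where $S_0$ is attained we have $|F/\Delta|\ge S_0$, $|\Delta(\theta')|\le C^{k^2}$ and $|\theta_i'|^{N-k}\le\eps^{-Ck}|\theta_i|^N$. Formula \eqref{hciz} then gives the proposition.

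To prove \eqref{step}, fix $(a,x)$ in the polydisc defining $S_m$, and let $p=k-m+1$. By averaging, choose $b$ with $|b-N\theta_m|=N\eps$ and $t$ with $|t-\la_m|\le\eps/2$ such that
\begin{equation}\label{choice}
\prod_{i>m}|b-a_i|\ge(N\eps)^{p-1},\qquad\prod_{j>m}\max(|t-x_j|,\rho)\le e^k\prod_{j>m}|t-x_j| .
\end{equation}
Define
$$g(y)=\prod_{i>m}(\partial_y-a_i)\,F(b,a;y,x),\qquad r(y)=(\partial_y-b)g(y),\qquad\Pi(y)=\prod_{j>m}(|y-x_j|+\rho).$$
The function $g$ is the sum of $\pm F(a;x)\prod_{i>m}(b-a_i)\,e^{by}$ and a polynomial. Therefore
\begin{equation}\label{recover}
\pm F(a;x)\prod_{i>m}(b-a_i)=e^{-bt}g(t)+\int_\Gamma e^{-by}r(y)\,dy
\end{equation}
for any polygonal path $\Gamma$ from $t$ which ends with a half-line of direction $\bar b$.

\medskip\noindent$\bullet$ \emph{Estimate of $g(t)$.}
On the circle $|y-t|=k\rho/N\le\eps/2$ we have $\Delta_\rho(y,x)\le e^k\Delta_\rho(x)\Pi(t)$. By Cauchy's inequality, a derivative of order $l\le k$ costs a factor $l!\,(N/k\rho)^l\le(N/\rho)^l$. Since $|a_i|\le N/\rho$,
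\begin{equation}\label{boundg}
|g(t)|\le N^{p-1}\eps^{-Ck}S_{m-1}\Delta_\rho(x)\Pi(t).
\end{equation}

\noindent$\bullet$ \emph{Estimate of $r$ on the whole plane.}
If $k=N$ then $r=0$, so assume $k<N$. Apply \eqref{id1} at $y=t$, with Cauchy's inequality on circles of radius $\eps\le N\eps/k$ around $b$ and the $a_i$. Using \eqref{choice} to divide by $\prod_j(x_j-t)$, we get
$$|F(b,a;x)|\le\eps^{-Ck}S_{m-1}\Delta_\rho(x).$$
This inequality does not involve $t$. It holds for all $x$ with $|x_j-\la_j|\le r_{m-1}$, because $t$ can be chosen afresh for each of them. We may thus apply Cauchy's inequality in the $x_j$, with radius $\rho/N\le\eps/k$. For any set $V$ of indices, at our fixed point $x$,
$$\Bigl|\prod_{j\in V}\partial_{x_j}\,F(b,a;x)\Bigr|\le\Bigl(\frac{eN}\rho\Bigr)^{|V|}\eps^{-Ck}S_{m-1}\Delta_\rho(x),\qquad\Bigl|\partial_y^{2l}\prod_{j\notin V}(x_j-y)\Bigr|\le\Bigl(\frac N\rho\Bigr)^{2l}\frac{\Pi(y)}{\rho^{|V|}}.$$
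By \eqref{id2}, $r(y)$ is the sum over $l+|V|=p$ of the products of these two derivatives, with coefficients $\pm1/(2^ll!)$. There are at most $N^{p-l}/(p-l)!$ sets $V$ for each $l$, and
$$\sum_{l=0}^p\frac{(N^2/2\rho^2)^l}{l!}\,\frac{(eN^2/\rho^2)^{p-l}}{(p-l)!}\le\frac{(4N^2/\rho^2)^p}{p!}\le N^p\Bigl(\frac4{\rho^2}\Bigr)^k\Bigl(\frac{eN}k\Bigr)^k .$$
Hence, for every $y\in\CC$,
\begin{equation}\label{boundr}
|r(y)|\le N^{p-1}\eps^{-Ck}S_{m-1}\Delta_\rho(x)\Pi(y).
\end{equation}

\noindent$\bullet$ \emph{Choice of the path.}
Let $\vartheta=b/N$, $\delta=6\eps$, and let $h^\delta$ be associated with the measure $\hat\mu^\vartheta$. Since $\Pi(y)\le\eps^{-k}\prod_{j=1}^N(|y-\la_j|+3\eps)$, we have
$$|e^{-by}|\,\Pi(y)\le\eps^{-k}(e|\vartheta|)^{-N}e^{-Nh^\delta(\vartheta y)}.$$
Take for $\vartheta\Gamma$ the path of Lemma \ref{path} issued from $\vartheta t$. By \eqref{stable}, $h^\delta\ge J(\theta_m,\la_m,\hat\mu)-Ck/N$ on it. The bounded part of $\Gamma$ has length at most $\eps^{-C}$, and $h^\delta$ has slope at least $1/2$ on the exit ray. Finally $|\theta_m/\vartheta|^N\le e^{CN\sqrt\eps}\le e^{Ck}$. Inserting \eqref{choice}, \eqref{boundg} and \eqref{boundr} in \eqref{recover} yields \eqref{step}.\fin

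\subsection{End of the proofs, and optimality of the error}\label{endproof}

\noindent\textbf{Proof of points 2 and 3 of Theorem \ref{main}.}
Let $\eps\le\eps_0$. Add $2\eps^{12}$ to those $\theta_i$ whose modulus is less than $\eps^{12}$, and apply Proposition \ref{complexlower} with $\eps^{24}$. By \eqref{stable}, the required lower bound holds at $(\theta,\la)+\xi$ for some complex vector $\xi$ with entries of modulus at most $4\eps^{12}\le\eps/3$. The function
$$\phi(w)=\log\bigl|I_N\bigl((\theta,\la)+\Re\xi+w\,\Im\xi\bigr)\bigr|-N\cJ(\theta,\la)-Ck^2\log(1/\eps_0)$$
is subharmonic. It is nonpositive on $|w|\le2$, by point 1 and \eqref{stable}, and $\phi(\ii)\ge-Ck^2\log(1/\eps)$. The harmonic measure of $[-2,2]$ in the upper half-disc, seen from $\ii$, is a constant $c>0$. Hence $\phi(\ii)\le c\max_{[-2,2]}\phi$, which is point 2.

For real data the integrand is positive, and a real displacement of size $\eps_0$ changes its logarithm by at most $CNkL\eps_0\le Ck^2$. This gives point 3.\fin

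\noindent\textbf{Proof of Corollary \ref{limit}.}
The first statement follows from Theorem \ref{main} and \eqref{holder}. For the second, cover $\supp\mu$ by finitely many small discs centred on it. For large $N$ these discs cover the spectrum and each contains at least $k$ eigenvalues. So every $\theta_i$ can be matched with its own eigenvalue close to a maximiser of $J(\theta_i,\cdot,\mu)$ on $\supp\mu$.\fin

To see that the error is optimal, let $k\le N/4$, let all $\theta_i$ equal $1$, and let $E$ be twice a projection of rank $k$. With $\alpha=k/N$,
$$\frac{\cJ}k\ge\min_{z>2}\{z-1-(1-\alpha)\log z-\alpha\log(z-2)\}\ge1-\log2+\alpha\log(1/\alpha).$$
On the other hand $I_N=\mathbb E\,e^{2N\tr X}$, where the $k\times k$ Hermitian matrix $X$ has the Jacobi density $Z^{-1}\det(1-X)^{N-2k}$ on $0<X<1$. The set $\{0<X<\alpha\}$ has volume at least $(c\alpha/\sqrt k)^{k^2}$, so $Z\ge(c\sqrt k/N)^{k^2}$. Since $2x+\log(1-x)\le1-\log2-\frac12(x-\frac12)^2$ on $(0,1)$, a Gaussian integral gives $ZI_N\le e^{Nk(1-\log2)}(C/\sqrt N)^{k^2}$. Therefore
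$$\log I_N\le N\cJ-\tfrac12k^2\log(N/k)+Ck^2 .$$

\section{Second order asymptotics at regular points}\label{second}

This section proves Theorem \ref{regular}; constants may depend on $K$, $\mu$ and $\Lambda$. Let $f=W_1$. For $\theta$ near a regular point and $N$ large, the cycle can be deformed near its highest point so as to pass through the new saddle. So the regular set is open, and the saddle point method gives, locally uniformly,
$$f(\theta)=N^{-1/2}\frac{e^{N\theta z_N(\theta)}}{P(z_N(\theta))}\,(\alpha(\theta)+o(1)),$$
with $\alpha$ holomorphic and zero-free. This proves the rank one statement, and shows that $f'/(Nf)=z_N+O(1/N)$ converges to $z$. In particular $z$ is well defined and holomorphic. It is injective, because $H_\mu(z(\theta))=\theta$.

Fix an open neighbourhood $U$ of $K$, relatively compact in the regular set, and $\theta_1,\dots,\theta_k\in K$. The divided differences
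$$(\delta_iv)(\theta)=\frac{v(\theta)-v(\theta_i)}{\theta-\theta_i}$$
are uniformly bounded operators on $H^\infty(U)$, by the maximum principle. Let $\widetilde W_m=W_m/\Delta$, an entire function, with $\widetilde W_0=1$. For $\theta\in U$ and small $s$, put
$$g_m(s,\theta)=\frac{\widetilde W_{m+1}(\theta_1+s,\dots,\theta_m+s,\theta+s)}{\widetilde W_m(\theta_1+s,\dots,\theta_m+s)},\qquad v_m=\frac1N\partial_s\log g_m .$$
We have $W_m=\det(N^{1-j}f^{(j-1)}(\theta_i))_{i,j\le m}$, and $N^{-1}\partial_s$ acts on this determinant by raising the order of the last column. The Desnanot--Jacobi identity for the last two rows and columns of $W_{m+2}$ therefore reads
\begin{equation}\label{euler}
g_{m+1}=g_m\,\delta_{m+1}v_m,\qquad\text{whence}\qquad v_{m+1}=v_m+\frac1N\,\frac{\partial_s\delta_{m+1}v_m}{\delta_{m+1}v_m}.
\end{equation}
These functions are well defined as long as the factors $\delta_{m+1}v_m$ do not vanish.

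We control \eqref{euler} by Cauchy's method of majorants, for series in $s$ with coefficients in $H^\infty(U)$. Since $v_0(s,\theta)\to z(\theta+s)$ and $z$ is injective, $\delta_iv_0$ is bounded away from zero for small $s$ and large $N$. So there is a constant $A\ge\max_i\|\delta_i\|$ such that $1/\delta_iv_0$ and $\partial_s\delta_iv_0$ are majorised by $A/(1-As)$. By the Cauchy--Kovalevskaya theorem, the problem
$$\partial_tV=\frac A{1-As-A^2V}\Bigl(\frac A{1-As}+A\,\partial_sV\Bigr),\qquad V(s,0)=0,$$
has an analytic solution near the origin, and its Taylor coefficients are nonnegative. Thus $V(\cdot,t+\frac1N)$ majorises $V(\cdot,t)+\frac1N\partial_tV(\cdot,t)$. By \eqref{euler} and induction, $V(\cdot,m/N)$ majorises $v_m-v_0$ for $m\le cN$. For small $c$ this gives $\delta_iv_m=e^{O(m/N)}\delta_iv_0\ne0$ on a fixed disc in $s$, so the induction can proceed.

Since $\widetilde W_k=\prod_{m<k}g_m(0,\theta_{m+1})$, we conclude that
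$$\widetilde W_k=e^{O(k^3/N)}\prod_if(\theta_i)\prod_{i<j}\frac{z_N(\theta_i)-z_N(\theta_j)}{\theta_i-\theta_j}.$$
The theorem follows from \eqref{hciz}, as $\kappa_k/\kappa_1^k=e^{O(k^3/N)}$.\fin

\section{The orthogonal group}\label{orth}

\subsection{The case of rank one}

We record first that nothing goes wrong for $k=1$, so that Theorem \ref{false} is a failure of factorisation.

\begin{prop}\label{rankone}
Let $|\theta|=1$, $L\ge1$, $\la_j\in[-L,L]$ and $J^*=\max_jJ(\theta,\la_j,\hat\mu)$. Then $|I_N^{(1)}(\theta/2,\la)|\le(2NL)^Ce^{NJ^*/2}$. For $\eps\le1/(2NL)$, this modulus is at least $\eps^Ce^{NJ^*/2}$ after one $\la_j$ has been moved by a suitable amount in $[0,\eps]$.
\end{prop}

\noindent\textbf{Proof.}
Let $n=N/2$, $\xi_j=\theta\la_j$, $h=h_{1,\hat\mu^\theta}$ and $J(z)=J(1,z,\hat\mu^\theta)$. Let $\mathcal S$ be the half-strip $\Re z\le3L$, $|\Im z|\le3L$. Expanding in powers of the $\xi_j$ and using Hankel's formula for $1/\Gamma$, we find
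$$I:=I_N^{(1)}(\theta/2,\la)=\frac{\Gamma(n)n^{1-n}}{2\pi\ii}\int_{\partial\mathcal S}\omega(z)\,dz,\qquad\omega(z)=e^{nz}\prod_j(z-\xi_j)^{-1/2},$$
and $|\omega|=e^{n(h+1)}$. As a cut $\Sigma$ for $\omega$, take the segment spanned by the $\xi_j$, together with the half-line going left from an endpoint of smallest real part. The function $h$ is convex between consecutive $\xi_j$ and monotone on the half-line. So each $z\in\Sigma$ is joined to some $\xi_j$ by a segment on which $h\ge h(z)$, and $J\le J^*$ on $\Sigma$.

Let $O$ be the component of $\{h>J^*+\delta\}$ containing the large positive numbers, with $\delta\in[1/N,2/N]$ chosen so that the level is noncritical. On $\bar O$ we have $J\ge J^*+1/N$. By \eqref{holder}, the set $\bar O\cap\mathcal S\subset\mathcal R$ is at distance at least $(2NL)^{-C}$ from $\Sigma$. We may thus integrate over $\partial(\mathcal S\setminus\bar O)$, where $h\le J^*+\delta$. With the length estimate of Section \ref{upper}, this bounds $|I|$ and $|\partial_{\xi_j}^2I|$ by $(2NL)^Ce^{nJ^*}$.

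For the lower bound we use a twisted period relation, of the kind found in \cite{CM}. Let $\Gamma$ be the path of Lemma \ref{path} from a maximising $\xi_l$, with $\delta=(2NL)^{-3}$, and continue $1/\omega$ along it. The function $\omega(z)\int_\Gamma\frac{dy}{\omega(y)(y-z)}$ jumps by $\pm2\pi\ii$ at the only point where $\partial(2\mathcal S)$ crosses $\Gamma$. Compute its derivative by an integration by parts in $y$, and integrate it along $\partial(2\mathcal S)$. This gives
$$\sum_j\int_{\partial(2\mathcal S)}\frac{\omega(z)\,dz}{2(z-\xi_j)}\int_\Gamma\frac{dy}{\omega(y)(y-\xi_j)}=\pm2\pi\ii .$$
The integrand on $\Gamma$ is at most $(\delta|y-\xi_j|)^{-1/2}e^{-n(h^\delta(y)+1)}$ in modulus. Hence $|\partial_{\xi_j}I|\ge(2NL)^{-C}e^{nJ^*}$ for some $j$. By Taylor's formula and the bound on $\partial_{\xi_j}^2I$, the claim holds either at $\la$ or after adding a large fixed power of $\eps$ to $\la_j$.\fin

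\subsection{Proof of Theorem \ref{false}}

The idea is to place a sharp saddle point under an arch of the contour. When one variable sits at this saddle, a Stokes jump forces the other through a high saddle which no rank one integral sees.

\medskip\noindent$\bullet$ \emph{A local model.}
Fix a small $\eta>0$, let $T=\eta^{-2}$ and $m\ge\eta^{-5}$. The constants in $O(\eta)$ are universal. For $\zeta=\xi+\ii y$ put
\begin{align*}
A_1(\zeta)&=-\tfrac{2\ii}5(\zeta+\ii\eta)-\tfrac12\log\bigl(1-(\zeta+\ii\eta)^2\bigr),&A_2(\zeta)&=A_1(\zeta)-\ii T(\zeta-\ii\eta),\\
B_2(\zeta)&=m\bigl[\ii(\zeta-\ii\eta)-\log(1+\ii(\zeta-\ii\eta))\bigr],&B_1(\zeta)&=B_2(\zeta)+\ii T(\zeta-\ii\eta).
\end{align*}
The real parts of the $A_j$ on $0\le y\le3$, and of the $B_j$ on $-1\le y\le2\eta$, tend to $-\infty$ with $|\xi|$. Let $M\ge0$ be an upper bound for them. With $\psi(\xi)=\max(0,\eta-|\xi|/2)$ and $X$ large, consider the disjoint sets
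$$\mathcal A=\{|\xi|\le X,\ \psi+2\eta^3\le y\le3\},\qquad\mathcal B=\{|\xi|\le X,\ -1\le y\le\psi+\eta^3\}.$$
We use three curves crossing $\mathcal A$ and one crossing $\mathcal B$:
$$\ell:\ y=\eta+3\eta^3,\qquad\gamma_1:\ y=2-\eta,\qquad\gamma_2:\ y=\psi+3\eta^3,\qquad\gamma_B:\ y=\psi .$$
They have the following properties.
\begin{enumerate}
\item[(a)] On $\gamma_1$, $\Re A_1\le\frac45-\frac12\log5<0$.
\item[(b)] On $\gamma_2$, $\Re A_2\le O(\eta)$. This is clear for $|\xi|\le2\eta$. Elsewhere $\Re A_2\le\frac12\log(1/\eta)+O(1)-1/\eta$.
\item[(c)] On $\gamma_B$, let $d=\eta-y\le|\xi|/2$. Then $(1+d)^2+\xi^2\ge e^{2d+d^2}$, so $\Re B_2\le-md^2/2$ and $\Re B_1\le Td-md^2/2\le\eta$. The curve $\gamma_B$ goes from one valley to the other through the nondegenerate saddle $\ii\eta$ of $B_2$, where $B_2=0$.
\item[(d)] On the segment $\tau$ of the imaginary axis which joins $\ell$ to $\gamma_1$, $\Re A_1$ has a unique maximum. It is reached at the nondegenerate saddle $\ii(\frac12-\eta)$, and equals $g=\frac15-\frac12\log\frac54>0$.
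\end{enumerate}
The next lemma, proved in the Appendix, shows that this model occurs for a measure on the real line.

\begin{lem}\label{realise}
One can choose $m$ and $X$ so that the following holds for every $\delta>0$. There are a positive measure $\nu$ on $\RR$ with continuous compactly supported density, numbers $t_1,t_2>0$ and $c_1,c_2\in\CC$, and a change of variable $z=z_0-s\zeta$, $s>0$, sending $\mathcal A\cup\mathcal B$ into $\{\Im z>0\}$, such that the functions $\Phi_j=c_j-\ii t_jz-\int\log(z-x)\,d\nu(x)$ satisfy:
\begin{enumerate}
\item $\Phi_2-\Phi_1=-\ii T(\zeta-\ii\eta)$;
\item up to imaginary constants, $\Phi_j$ is within $\delta$ of $A_j$ on $\mathcal A$ and of $B_j$ on $\mathcal B$;
\item $\ell$ and $\gamma_B$ are arcs of a curve $\gamma$ in $\{\Im z>0\}$, going from $-\infty$ to $+\infty$ and horizontal at both ends, and $\Re\Phi_j\le-M-1$ on the rest of $\gamma$ and on the vertical sides of $\mathcal A$.
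\end{enumerate}
\end{lem}

Take $\delta\le\eta$ so small that the saddles in (c) and (d) persist for $\Phi_2$ and $\Phi_1$, and remain the unique highest points of $\gamma_B$ and $\tau$ after a local deformation. Let $|\nu|$ be the mass of $\nu$, $\mu=\nu/|\nu|$ and $\theta_j=-\ii t_j/|\nu|$. Then $h_{\theta_j,\mu}=d_j+\Re\Phi_j/|\nu|$ for some constants $d_j$. On a path from the real axis to infinity along which $h_{\theta_j,\mu}$ is bounded below, $\Im z$ tends to $+\infty$. Such a path meets the curve obtained from $\gamma$ by replacing $\ell$ with $\gamma_j$ and two vertical segments. Hence
\begin{equation}\label{Jsmall}
J_\mu(\theta_j)\le d_j+O(\eta)/|\nu| .
\end{equation}

\noindent$\bullet$ \emph{An integral formula.}
Let $Z$ be a complex symmetric $2\times2$ matrix with $\Im Z>0$. Integrate $\exp\{\ii\tr(ZG^TG-G^TE_NG)\}$ over real $N\times2$ matrices $G$, directly and in the polar coordinates $G=US^{1/2}$ \cite[Ch.~2]{Mu}. This gives
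$$\int_{S>0}e^{\ii\tr ZS}(\det S)^{\frac{N-3}2}I_N^{(1)}\Bigl(-\frac{\ii S}N\oplus0,E_N\Bigr)dS=\sqrt\pi\,\Gamma\Bigl(\frac N2\Bigr)\Gamma\Bigl(\frac{N-1}2\Bigr)\prod_j\det\bigl(-\ii(Z-\la_j)\bigr)^{-\frac12}.$$
Invert the Fourier transform at $S=\frac N2\diag(|\theta_1|,|\theta_2|)$, with $\Im Z$ scalar, and diagonalise $\Re Z$. If $z,z'$ are the eigenvalues of $Z$, the Jacobian is proportional to $|z-z'|$, and the average over rotations produces the Bessel function $\BI(\frac N4(\theta_1-\theta_2)(z-z'))$. Put
$$n=\frac N{2|\nu|},\qquad\Phi=\frac{\Phi_1+\Phi_2}2,\qquad u=-\frac{\ii nT}2(\zeta-\zeta').$$
By Stirling's formula, the integral in Theorem \ref{false} has modulus $e^{N(d_1+d_2)/2+o(N)}|Y|$, where
$$Y=\iint_{\zeta\prec\zeta'}u\,\BI(u)\,e^{n(\Phi(\zeta)+\Phi(\zeta'))}\,d\zeta\,d\zeta' .$$
The integral is over ordered pairs on a horizontal line. The integrand is holomorphic, vanishes on the diagonal and decays in horizontal strips, so we may replace this line by $\gamma$. In $Y$ the measure $\nu$ is replaced by $|\nu|\hat\mu$. This changes the $\Phi_j$ by $o(1)$, uniformly on the region used, and we keep the same notation.

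In view of \eqref{Jsmall}, it remains to prove that $|Y|\ge e^{n(g-O(\eta))}$ for large $N$. We call negligible any term bounded by $e^{O(\eta)n}$.

\medskip\noindent$\bullet$ \emph{The negligible terms.}
We use the standard facts \cite[Ch.~10]{NIST}
\begin{gather*}
|\BI(u)|\le e^{|\Re u|},\qquad\ii\pi\BI(u)=\pm\bigl(\BK(u)-\BK(ue^{\pm\ii\pi})\bigr),\\
|u\BK(u)|\le C(1+|u|)e^{-\Re u}\quad\text{for }|\arg u|\le3\pi/2 .
\end{gather*}
Multiplication by $e^{-u}$ turns the exponential in $Y$ into $e^{n(\Phi_1(\zeta)+\Phi_2(\zeta'))}$. Multiplication by $e^{u}$ turns it into $e^{n(\Phi_2(\zeta)+\Phi_1(\zeta'))}$. So the pairs with a point outside $\ell\cup\gamma_B$ are negligible, by Lemma \ref{realise}. The pairs with both points on $\gamma_B$ are negligible by (c).

When both points are on $\ell$, $u$ is imaginary and $\ii\pi u\BI(u)=\pm\bigl(u\BK(u)+(-u)\BK(-u)\bigr)$, with principal branches. Up to a constant, this part of $Y$ is thus the integral over the whole square $\ell\times\ell$ with $u\BK(u)$ in place of $u\BI(u)$. Move $\zeta$ up to $\gamma_1$ and $\zeta'$ down to $\gamma_2$, with fixed endpoints. Then $\Re u\ge0$ throughout, and the result is negligible by (a) and (b).

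\medskip\noindent$\bullet$ \emph{The mixed term.}
There remains the integral over $\zeta\in\ell$ and $\zeta'\in\gamma_B$, where $\Re u>0$. Use the formula for $\ii\pi\BI$ with the upper sign on the half $\xi\ge0$ of $\ell$, and with the lower sign on the half $\xi\le0$.

In the term $\BK(ue^{\ii\pi})$, push the half $\xi\ge0$ of $\ell$ down to the same half of $\gamma_2$; both start at the same point of the imaginary axis. During this deformation $\zeta$ stays above the graph of $\psi$, and $\psi$ is nonincreasing on $\RR_+$. So $\arg(\zeta-\zeta')$ stays in $(-\pi/2,\pi)$, and $\arg(ue^{\ii\pi})$ in $(0,3\pi/2)$. This term is negligible by (b) and (c). The term $\BK(ue^{-\ii\pi})$ on the other half is treated symmetrically.

The term $\BK(u)$ appears with \emph{opposite} signs on the two halves. It is therefore the sum of two integrals in $\zeta$, from the midpoint of $\ell$ to each of its ends. Deform each of them to go up $\tau$, along half of $\gamma_1$, and down a side of $\mathcal A$. The last two pieces are negligible. Thus, up to negligible terms,
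$$Y=\pm\frac2{\ii\pi}\int_\tau\int_{\gamma_B}u\,e^u\BK(u)\,e^{n(\Phi_1(\zeta)+\Phi_2(\zeta'))}\,d\zeta'\,d\zeta .$$
Near the pair of saddles given by (c) and (d), $ue^u\BK(u)\sim\sqrt{\pi u/2}$ does not vanish. The saddle point method gives $|Y|\ge e^{n(g-O(\eta))}$. Since $g>0$ does not depend on $\eta$, Theorem \ref{false} follows by taking $\eta$ small.\fin

\section{Appendix}

We prove Lemma \ref{realise}. The two models are first glued on the two sides of a slit, and the result is then approximated by a logarithmic potential.

\medskip\noindent$\bullet$ \emph{Gluing.}
The function $z=\chi(w)=w+\log w$ maps the upper half-plane conformally onto the upper half-plane slit along $\ii\pi+(-\infty,-1]$. An inner point $z_0$ of the slit has two preimages, $w_A\in(-1,0)$ and $w_B<-1$, and $\chi'(w_A)<0<\chi'(w_B)$. Put
$$\kappa=(T+\tfrac25)|\chi'(w_A)|,\qquad m=\kappa/\chi'(w_B).$$
We fix $z_0$ so far to the left that $m\ge\eta^{-5}$. For small $s>0$ let
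$$\zeta=\frac{z_0-\chi(w)}s,\qquad\zeta_A=-\chi'(w_A)\frac{w-w_A}s,\qquad\zeta_B=-\chi'(w_B)\frac{w-w_B}s .$$
Then $\kappa\Im w/s=(T+\frac25)\Im\zeta_A=-m\Im\zeta_B$. Moreover $\zeta=\zeta_A+O(s)$ when $\zeta_A$ is bounded, and likewise for $\zeta_B$, if $\chi$ is continued across the real axis near $w_B$.

Let $\Omega$ be the union of $\chi(\{\Im\zeta_A\ge1\})$, $\mathcal A$ and $\mathcal B$. As $s\to0$, the first set converges locally, in the coordinate $\zeta$, to the union of the half-planes $y\ge1$ and $y\le-(T+\frac25)/m$. The set $\mathcal A$ is attached only to the first of these, and $\mathcal B$ only to the second. So for small $s$ the set $\Omega$ is bounded by one simple curve, lies at positive distance from the real $z$-axis, and $w$ is a holomorphic function on it. Let $\gamma$ follow the image of the line $\Im\zeta_A=1$, except that it crosses $\mathcal A$ along $\ell$ and $\mathcal B$ along $\gamma_B$, reaching these arcs by the vertical sides.

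For large $Q$, define $R_A,R_B$ by $\log R_A=Q+(\frac25-T)\eta$ and $m\log R_B=Q+m\eta$, and let
$$u_A(\zeta)=\log\frac{\zeta+\ii R_A}{\sqrt{(\zeta+\ii\eta)^2-1}},\qquad u_B(\zeta)=m\log\frac{\zeta-\ii R_B}{\zeta-\ii-\ii\eta}.$$
We take the branches which vanish at infinity, with compact cuts in $\{y\le-\eta\}$ and $\{y\ge1\}$ respectively. For small $s$, the functions
$$\Psi_2=-\ii\kappa w/s-Q+u_A(\zeta_A)+u_B(\zeta_B),\qquad\Psi_1=\Psi_2+\ii T(\zeta-\ii\eta)$$
are holomorphic near $\Omega$. Up to imaginary constants,
$$\Psi_2=A_2(\zeta_A)+\log\Bigl(1-\frac{\ii\zeta_A}{R_A}\Bigr)+u_B(\zeta_B)=B_2(\zeta_B)+m\log\Bigl(1+\frac{\ii\zeta_B}{R_B}\Bigr)+u_A(\zeta_A).$$
At every point, one of $|\zeta_A|,|\zeta_B|$ is at least of order $1/s$, so one of $u_A(\zeta_A)$, $u_B(\zeta_B)$ is uniformly $o(1)$ as $s\to0$.

On $\gamma\setminus(\ell\cup\gamma_B)$ and on the sides of $\mathcal A$ we have $|\zeta_A|,|\zeta_B|\ge X/2$. There we also have $|\Im w|\le C's$ and $\Im\zeta\ge-C'$, with $C'$ independent of $X$, $Q$ and small $s$. Hence, with another such constant $C''$,
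$$\Re\Psi_j\le C''+\max\Bigl\{\log\Bigl(\frac1{R_A}+\frac1X\Bigr),\ m\log\Bigl(\frac1{R_B}+\frac1X\Bigr)\Bigr\}+o(1).$$
Fix $X$ so that this is at most $-M-2$ for $Q$ large and then $s$ small. Given $\delta\le1$, choose $Q$ and then $s$ so that, in addition, the $\Psi_j$ satisfy the second point of the lemma with $\delta/2$.

\medskip\noindent$\bullet$ \emph{Approximation by a potential.}
All the above parameters are now fixed, and $C$ may depend on them. The function $d\Psi_2/dz+\ii\kappa/s$ is continuous on $\Omega\cup\{\infty\}$ and vanishes at infinity. The complement of this set is connected. By Mergelyan's theorem \cite[Ch.~20]{Ru}, the function is a uniform limit of polynomials $W$ in $1/(z+\ii)$ without constant term. Such a $W$ equals $-H_\varrho$ in the upper half-plane, where $\varrho=\Im W/\pi\in L^2(\RR)$. Truncating $\varrho$, we obtain for each $\delta_1>0$ a real, continuous, compactly supported density $\varrho$ with
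$$|d\Psi_2/dz+\ii\kappa/s+H_\varrho|\le\delta_1\quad\text{on }\Omega .$$
For $\eps>0$ and $R$ large, the measure
$$d\nu=\Bigl(\varrho(x)+\frac{2\eps}\pi\sqrt{(R^2-x^2)_+}\Bigr)dx$$
is positive. Let $t_2=\kappa/s+2\eps R$ and $t_1=t_2+T/s$, and let $c_1-c_2$ be determined by the first point of the lemma. On $\Omega$,
$$\frac d{dz}(\Phi_j-\Psi_j)=-2\eps z+2\eps\bigl(\sqrt{z^2-R^2}-\ii R\bigr)+O(\delta_1).$$
The bracket is imaginary on $[-R,R]$, and its modulus is at most $|z|^2/R$ in the upper half-plane. The curve $\gamma$ has bounded imaginary part and asymptotically horizontal ends. So, for a suitable $c_2$, on the part of $\gamma\cup\mathcal A\cup\mathcal B$ where $|\Re z|\le R$,
$$\Re(\Phi_j-\Psi_j)\le-\eps(\Re z)^2+C\eps+C\eps|z|^2/R+C\delta_1(1+|z|),$$
and $|\Phi_j-\Psi_j|\le C(\eps+\delta_1)$ on $\mathcal A\cup\mathcal B$. Choose $\eps$ small, then $\delta_1$ small, then $R$ large. Both right-hand sides are then at most $\delta/2$. Finally, cut $\gamma$ at $\Re z=\pm R$ and continue it horizontally. On these two half-lines $\Re\Phi_j$ decreases with $|\Re z|$, because $\nu$ is supported in $[-R,R]$. This proves the lemma.\fin

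\end{document}
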